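# Rationality of moduli spaces of nodal quartic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli spaces of complex quartic surfaces with k nodes, 1 ≤ k ≤ 16, have 33 irreducible components in all. Dolgachev proved that the component with k = 15 is rational and asked about the others. We prove that 31 of the 33 components are rational, including every component with k ≠ 8, 10, and that the other two are unirational. In particular, the moduli space of webs of quadrics in P³ is rational.

## 1. Introduction

Let F_k be the variety of quartic surfaces in P³ whose singularities are exactly k nodes, and put M_k = F_k/PGL₄. The variety F_k has pure dimension 34 − k.

On the minimal resolution of X ∈ F_k, let H be the hyperplane class and E_i the exceptional curves. A set I of nodes is a *word* if Σ_I E_i or H + Σ_I E_i is divisible by 2 in the Picard group. The words form a binary code.

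Catanese [Ca], completing work of Rohn, proved that the irreducible components of F_k are disjoint and are classified by their codes. These codes are exactly the shortenings of the code of a Kummer surface. We name a code by the weights of its nonzero words. For 1 ≤ k ≤ 14 the list is as follows; F₁₅ and F₁₆ are irreducible.

| code | k | code | k |
|---|---|---|---|
| [0] | 1–10 | [6,8,10] | 12 |
| [6] | 6–11 | [8³] | 12 |
| [8] | 8–11 | [6⁴,8³] | 12, 13 |
| [10] | 10, 11 | [6³,8³,10] | 13 |
| [6²,8] | 10–12 | [6⁶,8⁷,10²] | 14 |

We write M_k[code] for the corresponding component of M_k.

**Previous results.** The rationality of M₁₆ is classical. Dolgachev [D, §6.3] proved that M₁₅ is rational and asked whether the components of every M_k are rational. Bhargava, Ho and Kumar [BHK] gave unirational parametrizations of the K3 families underlying M₈[8], M₁₀[10] and M₁₂[8³], and asked which of their orbit spaces are rational. Dolgachev and Kondō [DK] proved that the moduli space of nodal Enriques surfaces is rational. They called the rationality of its finite cover Gr(4, S²C⁴)/PGL₄, which is birational to M₁₀[10], "a difficult problem". I know of no earlier rationality statement for a component with k ≤ 14.

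**Theorem.** *Let 1 ≤ k ≤ 16. Every irreducible component of M_k other than M₈[0] and M₁₀[0] is rational. These two components are unirational.*

**Corollary.** *The moduli space Gr(4, S²C⁴)/PGL₄ of webs of quadrics in P³ is rational.*

The new assertions are the rationality of 29 components and the unirationality of the other two. I do not decide whether M₈[0] and M₁₀[0] are rational, and smooth quartics are not considered.

The hardest cases are M₁₀[10] (§6) and M₁₂[8³] (§7). Most of the initial normal forms in §§3–6 are classical; see [J].

## 2. Preliminaries

We write Y/G for the rational quotient and ∼ for birational equivalence. The point e_u is the coordinate point at which only u is nonzero.

### 2.1. Geometry

**Lemma 1.** *Let X = {F = 0} be very general in a component of F_k.*

(a) *X has no curves of odd degree. Its conics correspond bijectively to the words of weight 6. Each conic is cut out doubly by a plane, called a trope, which contains exactly the six nodes of the word.*

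(b) *No three nodes are collinear, and four coplanar nodes lie on a trope.*

(c) *A word I of weight 8 determines, up to GL₂, a form*

$$\Phi=s^2Q_0+stQ_1+t^2Q_2\qquad\text{with}\qquad F=Q_1^2-4Q_0Q_2,$$

*where the Q_i span the net of quadrics through I. The other nodes correspond to the singular points of {Φ = 0} ⊂ P¹ × P³. If two tropes have sum I, their union is a member Φ_τ of this family of quadrics. Every member of rank ≤ 2 consists of tropes.*

(d) *A word I of weight 10 determines, up to projective equivalence, a web of quadrics with discriminant X. The other nodes are the members of corank one whose vertex is a base point of the web.*

*Proof.* The component has 19 − k moduli. By the Torelli theorem, H and the E_i therefore span the rational Picard group. A class D with D·H = d and D·E_i = b_i has D² = d²/4 − Σb_i²/2, so d is even.

For a conic, b_i ∈ {0,1} and D² = −2. Thus the conic passes through six nodes, which form a word. The residual conic in its plane passes through the same six points, so the two conics coincide. Conversely, a word of weight 6 gives an effective class of degree 2 by Riemann–Roch. This proves (a).

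A line through three nodes lies in X, and an integral plane quartic has at most three singular points. This proves (b).

For (c), the class f = H − ½Σ_I E_i has two independent sections σ₀, σ₁ by Riemann–Roch. Define the Q_i by Φ|_X = (sσ₀ + tσ₁)². If Q₁² − 4Q₀Q₂ were zero, the Q_i would be l², 2lm, m² for linear forms l, m, and I would be collinear. Hence this quartic defines X.

The base locus of the net lies in Sing X and contains I, so it is the complete intersection I. Thus h⁰(f) = 2, which gives uniqueness. Differentiating F gives the description of the other nodes. Two trope conics with sum I, together with the exceptional curves of their two common nodes, form a member of |f|. Finally, F is a square modulo each Φ_τ, so a plane contained in Φ_τ is a trope.

For (d), put L = ½(3H − Σ_I E_i). The classes L − H and 2H − L have square −4 and degree 2, and neither is effective by (a). So L − H and L − 2H have no cohomology. Hence the direct image of L on X is an Ulrich sheaf, with a nondegenerate symmetric pairing to O_X(3).

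Such a sheaf is the cokernel of a symmetric 4 × 4 matrix of linear forms, unique up to congruence [Be, Theorem B]. It is invertible exactly outside I. At a quadric of corank one, the tangent hyperplane to the discriminant consists of the quadrics through its vertex. This gives the last assertion. ∎

We use normal forms in the following way. We put a very general X into a form with an irreducible parameter space, in which its k singular points persist under small changes of the parameters. A small deformation of X with k singular points is k-nodal and lies in the same component. Thus general parameters give members of that component, and we may assume the parameters general.

### 2.2. Invariant theory

We use the slice method without comment: if a general G-orbit meets an irreducible subvariety Σ in one orbit of its stabilizer N, then Y/G ∼ Σ/N. See [CS] for this and for the no-name lemma.

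Let ℋ_d be the SO₃-module of harmonic forms of degree d. Thus ℋ₂ is the space of traceless symmetric matrices, or of binary quartics. Below, T denotes a diagonalizable group.

**(R1)** *Let G act generically freely on B. Let E → B be an equivariant vector or affine bundle, with a commuting fibrewise action of T. Then E/(G × T) is rational over B/G. In particular this applies to the projectivization of an equivariant vector bundle.*

By descent, the generic fibre of E/G → B/G is an affine space. The action of T on it has a fixed point and can be diagonalized, so the quotient is rational.

**(R2)** *Let V be a representation of S_n × T, n ≥ 3, containing the standard representation W of S_n or its sign twist. Then V/(S_n × T) is rational.*

Choose W inside a T-weight space. Then V is birationally a vector bundle over P(W), and P(W)/S_n = P(2,…,n). Apply (R1).

**(R3)** *Let V be a representation of SO₃ × T with a summand ℋ₂ and a further summand ℋ_d, 1 ≤ d ≤ 3. Then V/(SO₃ × T) is rational.*

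Diagonalizing the element of ℋ₂ reduces SO₃ to S₄. The faithful S₄-module ℋ_d contains an irreducible representation of dimension three. Apply (R2).

**(R4)** *If G ⊂ GL(V) has a diagonalizable subgroup G₀ of index at most 2, then V/G is rational.*

In a suitable basis G acts by monomial matrices. So V/G₀ is birationally a torus, on which G/G₀ acts by an automorphism followed by a translation. A lattice with involution is a sum of trivial, sign and regular lattices. Hence the involution is a product of maps z ↦ ±z, z ↦ c/z and (z,z′) ↦ (cz′, z/c). Each of these is birationally linear, and the quotient by a linear involution is rational.

**(R5)** (Hajja–Kang [HK], Hoshi–Rikuna [HR]) *If a finite subgroup of GL₃(Z) acts on K(x,y,z) by monomial substitutions with coefficients 1, then the fixed field is rational over K.*

## 3. The zero code

Seven general points are base points of a general net of quadrics. By Bertini, a general quartic Q₁² − 4Q₀Q₂ formed from this net has exactly eight nodes.

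So for k ≤ 7, the quartics singular at k varying general points form an irreducible family of dimension at least 34 − k, whose general member is nodal. By dimension, this member has exactly k nodes and the family is dense in a component. The code is zero because no six nodes are coplanar.

**k = 1.** Write F = w²q(x) + wc(x) + f(x). Normalize q = |x|², and translate w so that c ∈ ℋ₃. This leaves SO₃ × G_m acting on ℋ₃ ⊕ ℋ₄ ⊕ ℋ₂ ⊕ ℋ₀. Apply (R3).

**k = 2.** Put the nodes at e_u and e_v. Unique translations of u and v give

$$F=\lambda u^2v^2+u^2a+uv\,b+v^2c+u\,d+v\,e+f,$$

where a, …, f are forms in x, y. Write b = b₀x² + b₁xy + b₂y². The expression

$$\langle b,d\rangle=b_0d_{yy}-b_1d_{xy}+b_2d_{xx}$$

is a covariant linear form. Choose x, y so that ⟨b,d⟩ ∈ Cx and ⟨b,e⟩ ∈ Cy.

The remaining group is generated by the diagonal matrices and the swap (u,x) ↔ (v,y). The two conditions determine the coefficient of y³ in d and that of x³ in e. Forgetting these two coefficients identifies the slice, equivariantly and birationally, with a representation. Apply (R4).

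**k = 3.** Put the nodes at e_{x₁}, e_{x₂}, e_{x₃}, and let w be the fourth coordinate. Scale so that

$$F|_{w=0}=\sum a_ix_j^2x_k^2+x_1x_2x_3(x_1+x_2+x_3).$$

Let c_{ij} be the coefficient of wx_i²x_j. When a = 0, the substitution x_i ↦ x_i + t_iw adds t_j + t_k to c_{ij} + c_{ik}. So for general a, a unique substitution makes these three sums zero. We are left with a representation of S₃ × G_m containing the permutation module of the a_i. Apply (R2).

**k = 4.** The argument here is modelled on Formanek's treatment of generic 4 × 4 matrices [F]. Write

$$F=\sum_{i<j}b_{ij}x_i^2x_j^2+x_1x_2x_3x_4\Big(1+\sum_{i\ne j}a_{ij}\,x_i/x_j\Big).$$

The group is G_m³ ⋊ S₄, and it acts generically freely on the a_{ij}. The torus-invariant monomials in the a_{ij} form the rank 9 lattice Λ of integral circulations on the complete directed graph with four vertices. By (R1), the function field of M₄[0] is C(Λ)^{S₄} with six variables adjoined. It suffices to prove that C(Λ ⊕ Z)^{S₄} is rational.

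For n ∈ Λ, let out(n) ∈ Z⁴ record the flow out of each vertex. Let cut(n) ∈ Z³ record, for each partition ij|kl, the flow from {i,j} to {k,l}. This equals the flow in the opposite direction. Consider the equivariant map

$$\Lambda\oplus\mathbb Z\to\mathbb Z^4\oplus\mathbb Z^3,\qquad (n,m)\mapsto(\mathrm{out}(n)+m\mathbf 1,\ \mathrm{cut}(n)+m\mathbf 1).$$

Its image contains (**1**,**1**). A triangle avoiding l gives (**1** − e_l, **1**), and a 2-cycle on ij gives (e_i + e_j, **1** − e_{ij|kl}). So the map is surjective.

Its kernel D has rank 3 and contains the four differences of oppositely oriented triangles. Hence S₄ acts faithfully on D. Monomials lifting the permuted basis of Z⁴ ⊕ Z³ span an S₄-stable vector space over C(D). By (R1), C(Λ ⊕ Z)^{S₄} is rational over C(D)^{S₄}, which is rational by (R5).

**k = 5.** Put the nodes at the standard frame. Its stabilizer S₅ acts through the standard representation W. The quartics singular at the frame form the kernel of a map S⁴W → W ⊗ C⁵.

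The target contains W twice. The source contains it at least three times, spanned modulo invariants by the x_i⁴, the p₂x_i² and the p₃x_i, where p_j denotes a power sum. So the kernel contains W, and (R2) applies.

**k = 6, 7.** Gale duality identifies B_k = Sym^k(P³)/PGL₄ with Sym^k(P^{k−5})/PGL_{k−4}, preserving stabilizers. The generic stabilizers are trivial. By (R1),

$$M_6[0]\sim B_6\times\mathbb P^{10},\qquad M_7[0]\sim B_7\times\mathbb P^6.$$

The moduli space B₆ of binary sextics is rational [I].

Over Sym⁷(P²), the trivial P²-bundle is the projectivization of a PGL₃-equivariant vector bundle. Indeed, tensor C³ with the dual of the product of the seven tautological lines; scalars then act with weight −6, which a power of the determinant cancels. Therefore

$$B_7\times(\mathbb P^2)^3\sim\big(\mathrm{Sym}^7\mathbb P^2\times(\mathbb P^2)^3\big)/\mathrm{PGL}_3\sim(\mathbb C^7\oplus\mathbb C^7)/(S_7\times G_m^2).$$

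This is rational by (R2).

**k = 9.** Let C be a general rational curve of bidegree (4,4) on a smooth quadric Q. It has nine nodes. Since C has no canonical forms, they impose independent conditions on sections of O_Q(2,2).

If F₀ cuts out C, we can therefore choose a quadric Q′, uniquely modulo Q, such that F = F₀ + QQ′ is singular at these nine points. By Bertini, a general F + tQ² has no other singularities. The nine points are nodes of it, because adding tQ² makes each Hessian nondegenerate.

The code is zero, since the nodes of a word of weight 6 or 8 impose dependent conditions on quadrics. The surface determines (Q,C), and the family has dimension 9 + 15 + 1 = 25. Hence M₉[0] is birationally the quotient by PGL₄ of an equivariant P¹-bundle over the pairs (Q,C).

Up to projective equivalence, (Q,C) is an unordered pair of pencils of binary quartics, that is, a point of Sym²Gr(2,ℋ₂)/SO₃. The two pencils span a hyperplane f^⊥ ⊂ ℋ₂. Diagonalizing f reduces the group to S₄. Then f^⊥ = L_f ⊕ W, where L_f is a line and W is the space of off-diagonal matrices.

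The pencils are graphs of maps Π → L_f and Π′ → L_f, for planes Π, Π′ ⊂ W. Choose successively the line Π ∩ Π′, the unordered pair {Π,Π′}, the point [f] ∈ P¹, and the two maps. This gives a tower of equivariant projective and vector bundles over P(W), on which S₄ acts generically freely. In particular a general (Q,C) has trivial stabilizer, and (R1) proves rationality.

## 4. The code [6]

Let k = 6 + n, with 0 ≤ n ≤ 5. Take the trope as the plane at infinity. Then F = q² + c, where q is a nondegenerate quadratic form on C³ and c is a polynomial of degree at most 3. The n remaining nodes are finite points, in linear general position by Lemma 1(b).

Prescribing the value and differential of c at these points imposes independent conditions. Indeed, a cubic surface singular at the four coordinate points is Σc_ix_jx_kx_l, and it is singular at (1,1,1,1) only if it is zero. So the quartics form an affine bundle of rank 20 − 4n over the choices of the conic q and the n points.

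- **n = 0, 1.** Normalize q = |x|². For n = 0, translate so that the cubic part of c is harmonic. For n = 1, put the node at the origin. In both cases we get a representation of SO₃ × G_m containing ℋ₂ ⊕ ℋ₃. Apply (R3).
- **n = 2.** Normalize q = |x|² and put the nodes at (0,0,±1). The group O₂ × Z/2 acts on an affine space and has a fixed point. Apply (R4).
- **n = 3.** Put the nodes at a standard triangle in the plane z = 0, and make the z-axis q-orthogonal to this plane. Scale so that q = g₀ + g₁ + z², where g₀ is a fixed S₃-invariant binary form and g₁ lies in the standard representation. The group is S₃ × Z/2, with Z/2 acting fibrewise over the plane of the g₁. Apply (R1) and (R2).
- **n = 4.** Put the nodes at a standard tetrahedron. The base is P(S²W), where W is the standard representation of S₄, and S²W contains W. Apply (R1) and (R2).
- **n = 5.** Return to projective coordinates and put the nodes at the standard frame. The trope varies in P(W), where W is the standard representation of S₅. The conic varies in an equivariant P⁵-bundle over it and determines F. Apply (R1).

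## 5. Words of weight 8, and four tropes

In §§5.1 and 5.2 the word of weight 8 is unique. We may therefore classify the forms Φ of Lemma 1(c) under GL₂ × GL₄.

Call a node *free* if it lies in no word. Each free node gives a singular point (τ,p) of Φ. The quadric Φ_τ has rank 3, since otherwise p would lie on a trope. Thus different free nodes have different values of τ, and these also differ from the value of any plane pair.

### 5.1. The code [8]

**k = 8.** The surface is determined by a net of quadrics and a conic in the net. These conics form an equivariant P⁵-bundle over Gr(3,S²C⁴).

The group PGL₄ acts generically freely on nets. Indeed, an automorphism of a general net acts trivially on its discriminant quartic, so it fixes the curve of vertices pointwise.

The moduli space of nets is birational to that of plane quartics with an even theta characteristic. By Scorza's theorem [DKa], this is birational to the moduli space of curves of genus 3, which is rational by Katsylo [K]. Apply (R1).

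**k = 9.** Put the singular point at ((1:0), e_w). Then

$$\Phi=s^2q_0(x)+st\,(w\ell(x)+q_1(x))+t^2(\beta w^2+w\ell'(x)+q_2(x)),\qquad x\in\mathbb C^3.$$

Normalize q₀ = α|x|². Under s ↦ s + ct and w ↦ w + m(x), the form ℓ′ changes by cℓ + 2βm, and q₁ changes by 2cq₀ + mℓ. For general Φ, a unique such substitution gives ℓ′ = 0 and q₁ ∈ ℋ₂. The remaining group is SO₃ times a torus, and (R3) applies to (q₁,ℓ).

**k = 10.** Put the singular points at ((1:0), e_u) and ((0:1), e_v). Completing squares gives

$$\Phi=s^2(\alpha v^2+q_0)+st\,(\beta uv+u\ell+v\ell'+q_1)+t^2(\gamma u^2+q_2),$$

where ℓ, ℓ′, q_i are forms in x, y. Choose x, y with ℓ ∈ Cx and ℓ′ ∈ Cy. The remaining group is generated by the diagonal matrices and the swap (s,u,x) ↔ (t,v,y). Apply (R4).

**k = 11.** Put the free nodes at e_{x₁}, e_{x₂}, e_{x₃}. Let their parameters be the zeros of linear forms ℓ_i(s,t) with ℓ₁ + ℓ₂ + ℓ₃ = 0. With y_i = ℓ_ix_i we have

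$$\Phi=\sum a_{ij}y_iy_j+w\sum y_i\,m_i(s,t)+w^2q(s,t),$$

where (a_{ij}) is symmetric, the m_i are linear and q is quadratic.

The substitution x_i ↦ x_i + d_iw adds 2Σ_j a_{ij}d_jℓ_j to m_i. For invertible diagonal a, and hence for general a, a unique substitution gives m_i ∈ C(ℓ_{i+1} − ℓ_{i+2}). Scale the x_i so that m_i = ℓ_{i+1} − ℓ_{i+2}. This leaves S₃ × G_m acting linearly on (a,q), with odd permutations changing the sign of w. Apply (R2).

### 5.2. The code [6²,8]

Here one member of Φ is the union of the two tropes.

**k = 10.** Take Q₀ = λuv. Translate x, y by forms in u, v, and s by a multiple of t. This gives Q₁ = q(x,y) + αu² + βv².

The mixed terms of Q₂ are uℓ + vℓ′, with ℓ, ℓ′ linear in x, y. Choose x, y with ℓ ∈ Cx and ℓ′ ∈ Cy. The remaining group is generated by the diagonal matrices and the swap (u,x) ↔ (v,y). Apply (R4).

**k = 11.** Put the free singular point at ((1:0), e_w) and the plane pair at (0:1). In the pencil spanned by the tropes, let z be the plane through the free node and w its harmonic conjugate. Then

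$$\Phi=s^2q_0+st\,(w\ell+q_1)+t^2(\alpha w^2+\beta z^2),$$

where ℓ, q₀, q₁ are forms in x, y, z. Choose x with ℓ ∈ Cx, and then y with q₀ = γy² + q(x,z). The remaining group is diagonal, so (R4) applies.

**k = 12.** Put the free singular points at ((1:0), e_u) and ((0:1), e_v), and the plane pair at (1:1).

The common line of the tropes contains two nodes. By Lemma 1(b), it is skew to the line through the free nodes. So we may choose u, v in the pencil spanned by the tropes. Then

$$\Phi=B(tu,sv)+(s-t)\,(tu\,\ell+sv\,\ell'+s\,q_0+t\,q_1),$$

where B is a binary quadratic form and ℓ, ℓ′, q_i are forms in x, y. Choose x, y with ℓ ∈ Cx and ℓ′ ∈ Cy. The remaining group is generated by the diagonal matrices in u, v, x, y and one swap. Apply (R4).

### 5.3. Fourteen nodes

Identify the nodes of a Kummer surface with F₂⁴. The sum of a trope and its translate by a vector a is a coset of a^⊥.

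Deleting the nodes 0 and a leaves six tropes. Translation by a groups them into three pairs with the same sum I. No other word is such a sum in three ways: the corresponding translation would preserve the six tropes, hence also the set {0,a} of nodes lying on none of them.

The form Φ of I therefore contains three plane pairs P_i = x_iy_i. Put their parameters at the zeros of linear forms ℓ_i with Σℓ_i = 0. Then Φ = ΣP_iℓ_jℓ_k, and

$$F=P_1^2+P_2^2+P_3^2-2(P_1P_2+P_2P_3+P_3P_1).$$

Thus M₁₄ is birationally the space of six linear forms x_i, y_i modulo GL₄ × (O₂ ≀ S₃), where O₂ is the stabilizer of x_iy_i.

The linear relations among the six forms give six vectors a_i, b_i ∈ C², modulo GL₂. Taking the quotient by O₂³ replaces them by the three binary quadratic forms a_ib_i.

The group GL₂ acts on binary quadratic forms as the full similitude group of the discriminant. So a general triple is classified by its Gram matrix up to a scalar. Therefore M₁₄ ∼ P(S²C³)/S₃, which is rational by (R2).

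### 5.4. The code [6⁴,8³]

Each of the twelve nodes in the support of the code lies on exactly two of the four tropes x_i = 0. The four conics and the twelve exceptional curves therefore sum to 2H. So a unique quadric q cuts out the conics, and after scaling

$$F=q^2-x_1x_2x_3x_4.$$

**k = 12.** For general parameters the x_i are coordinates. Write q = Σ_{i≤j} a_{ij}x_ix_j. The group is {Πt_i = 1} ⋊ S₄; it realizes q ↦ −q by a scalar of order 4.

The three products a_{ij}a_{kl} and the four ratios a_{ii}/Π_{j≠i}a_{ij} are invariant under the torus and separate its general orbits. The group S₄ permutes these seven coordinates. Apply (R2).

**k = 13.** The x_i are again independent for general X. To see this, note that the quartics q² − x₁x₂x₃x₄ with dependent x_i form an irreducible family of dimension at most 21. By Bertini, its general member is smooth outside the four planes. So the closure of this family cannot contain our 21-dimensional component.

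Put the free node at (1,1,1,1) and normalize q(1,1,1,1) = 1. The singularity conditions become ∂_iq(1,1,1,1) = ½. They determine the a_{ii} in terms of the six a_{ij} with i < j, which S₄ permutes. Apply (R2).

## 6. Symmetroids

The codes [10], [6,8,10] and [6³,8³,10] each have a unique word of weight 10. By Lemma 1(d), X corresponds to a web with n = k − 10 ≤ 3 base points.

These points are distinct, since two members with the same vertex would span a line in X. They are not collinear, since a line in the base locus makes the determinant a square. So we must treat general webs with n independent base points.

### 6.1. Webs with base points

**n = 1.** The web has a basis |x|², wx_i + q_i(x) for i = 1, 2, 3, where

$$(q_i)\in\mathcal H_1\otimes\mathcal H_2=\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3.$$

Translation of w removes the summand ℋ₁. Apply (R3) to SO₃ × G_m.

**n = 2.** Put the base points at e_u and e_v. The members with no uv term project onto a hyperplane of ⟨u,v⟩ ⊗ ⟨x,y⟩. Choose x, y so that this hyperplane is ⟨ux, vy, uy + vx⟩. Unique translations of u and v then give a basis

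$$ux+\alpha y^2,\quad vy+\beta x^2,\quad uy+vx+q_1(x,y),\quad uv+\gamma(uy-vx)+q_2(x,y).$$

The remaining group is generated by a diagonal group and the swap (u,x) ↔ (v,y). It acts linearly on the parameters, so (R4) applies.

**n = 3.** Put the base points at e_{x₁}, e_{x₂}, e_{x₃}. After scaling, the web has a unique basis

$$w(x_1+x_2+x_3+cw),\qquad x_ix_j+w(\alpha_kx_i+\beta_kx_j)+c_kw^2,$$

with (i,j,k) cyclic. The substitution x_i ↦ x_i + t_iw adds t_i + t_j to α_k + β_k, so a unique substitution makes these sums zero. We obtain a representation of S₃ × G_m containing the permutation module of the c_k. Apply (R2).

### 6.2. General webs

We now prove that M₁₀[10] ∼ Gr(4,S²C⁴)/PGL₄ is rational. Let 𝒯 be the 12-dimensional variety of twisted cubics in P(V), where dim V = 4. The first lemma is a classical theorem of Reye; see [Co] and [HuR]. We include a proof.

**Lemma 2.** *The map {C₁,C₂} ↦ I₂(C₁) + I₂(C₂) is a birational map Sym²𝒯 ⇢ Gr(6,S²V\*) = Gr(4,S²V).*

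*Proof.* Suppose C₁ and C₂ are disjoint. The tensor product of the resolutions of their ideal sheaves is

$$0\to\mathcal O(-6)^4\to\mathcal O(-5)^{12}\to\mathcal O(-4)^9\to\mathcal I_{C_1\cup C_2}\to0.$$

So no cubic contains both curves. Hence the sum of the two nets is direct, and its space of linear syzygies is K₁ ⊕ K₂, where K_j is the two-dimensional space of linear syzygies of I₂(C_j).

View a nonzero k_j ∈ K_j as a map V → I₂(C_j). It is surjective, and its kernel is a point of C_j. Since the curves are disjoint, k₁ + k₂ has rank 4 whenever both terms are nonzero.

Now let C be a twisted cubic whose net lies in the sum. Its linear syzygies have rank 3, so they lie in K₁ ∪ K₂. Hence C = C₁ or C = C₂. The map is therefore generically injective, and both varieties have dimension 24. ∎

Each twisted cubic C determines, up to a scalar, a symplectic form ω_C invariant under its stabilizer. For a general pair, the pencil ⟨ω_{C₁}, ω_{C₂}⟩ has two degenerate members. Their kernels give the unique unordered decomposition V = V′ ⊕ V″ into planes that are orthogonal for both forms. Let 𝒯₀ be the variety of cubics for which V′ ⊥ V″.

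For a two-dimensional space S, put ℋ₂(S) = S⁴S ⊗ (det S)^{−2}, and let I be its invariant quadratic form. Define

$$\mathcal Q(S)=\{[f:c]\ :\ I(f)=c^2\}\subset\mathbb P(\mathcal H_2(S)\oplus\mathbb C),\qquad \overline{[f:c]}=[f:-c].$$

**Lemma 3.** *There is a GL(V′) × GL(V″)-equivariant birational map*

$$\mathcal T_0\sim\mathrm{Isom}(V',V'')\times\mathcal Q(V').$$

*Exchanging the roles of V′ and V″ replaces (γ,z) by (γ⁻¹, γ z̄).*

*Proof.* As an SL(S)-module, Λ²S³S = ℋ₂(S) ⊕ C. So the Plücker embedding identifies Gr(2,S³S) with 𝒬(S), and the symplectic complement L ↦ L^⊥ becomes the bar involution.

For L = [f:1], define j_L : S → L by contracting f with a vector and projecting to L along L^⊥. This construction is SL(S)-equivariant.

The maps j_L and j_{L^⊥} cannot both vanish. Since the Grassmannian is irreducible, j_L ≠ 0 for general L. The stabilizer of a general f contains the quaternion group, which acts irreducibly on S. Hence j_L is an isomorphism.

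A cubic in 𝒯₀ is the image of the standard cubic under an isomorphism φ : S³S → V, unique up to SL(S) and scalars. Put

$$L=\varphi^{-1}V',\qquad \psi'=\varphi j_L:S\to V',\qquad \psi''=\varphi j_{L^\perp}:S\to V''.$$

The triple (L,ψ′,ψ″) determines φ, and every general triple occurs. Modulo SL(S) and scalars, the triple is equivalent to the pair (γ,z) = (ψ″ψ′⁻¹, ψ′_*L). The formula for the exchange follows. ∎

For two cubics (γ₁,z₁) and (γ₂,z₂), put h = γ₁⁻¹γ₂. Taking the quotient by GL(V″) shows that M₁₀[10] is birational to the quotient of GL₂ × 𝒬 × 𝒬 by PGL₂ and the two involutions

$$\sigma(h,z_1,z_2)=(h^{-1},z_2,z_1),\qquad \varepsilon(h,z_1,z_2)=(h^{-1},\bar z_1,h\bar z_2).$$

Here σ exchanges the cubics and ε exchanges V′ and V″. Diagonalize h = diag(a,b). This reduces PGL₂ to G_m ⋊ ⟨ι⟩, where ι exchanges the basis vectors.

**Linearizing 𝒬.** Choose coordinates f_n of G_m-weight n, for −2 ≤ n ≤ 2, such that ι exchanges f_n and f_{−n} and

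$$I=f_0^2+f_1f_{-1}+f_2f_{-2}.$$

Put m_± = ½(f₂f₋₁/f₁ ± f₋₂f₁/f₋₁). These have weight zero, and the equation of 𝒬 becomes

$$(f_0+im_+)(f_0-im_+)=c^2+m_-^2-f_1f_{-1}.$$

So (x,y,μ,ν) = (f₁, f₋₁, m₋, c)/(f₀ + im₊) are birational coordinates on 𝒬. The symmetries act as follows:

- h multiplies x by a/b and y by b/a;
- ι exchanges x and y and negates μ;
- the bar involution negates ν.

**The finite quotient.** The field of G_m-invariants of (h,z₁,z₂) is generated by

$$a,\quad b,\quad \xi=x_1/x_2,\quad \eta=y_1/y_2,\quad x_1y_1+x_2y_2,\quad \mu_1,\ \mu_2,\ \nu_1,\ \nu_2.$$

The group Π = ⟨ι,σ,ε⟩ ≅ (Z/2)³ acts linearly on the last five generators. On the first four it acts faithfully, by

$$\begin{aligned}
\iota(a,b,\xi,\eta)&=(b,\ a,\ \eta,\ \xi),\\
\sigma(a,b,\xi,\eta)&=(a^{-1},\ b^{-1},\ \xi^{-1},\ \eta^{-1}),\\
\varepsilon(a,b,\xi,\eta)&=(a^{-1},\ b^{-1},\ \xi b/a,\ \eta a/b).
\end{aligned}$$

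By (R1), it suffices to prove that C(a,b,ξ,η)^Π is rational.

The functions p = ξ(1+b)/(1+a) and q = η(1+a)/(1+b) are ε-invariant. The functions A = (1−a)/(1+a) and B = (1−b)/(1+b) are negated by ε. So C(a,b)^ε is the function field of the quadric cone with coordinates A², B², AB. Projection from the point (1,1,1) shows that it is generated by

$$\rho=\frac{1-A^2}{1-B^2},\qquad \zeta=\frac{1-AB}{2-A^2-B^2}.$$

Thus the fixed field of ε is C(ζ)(p,q,ρ). The function ζ is Π-invariant, and

$$\iota(p,q,\rho)=(q,\ p,\ \rho^{-1}),\qquad \sigma(p,q,\rho)=\big(\rho/p,\ 1/(\rho q),\ \rho\big).$$

By (R5), the fixed field is rational. This proves the rationality of M₁₀[10] and the Corollary.

## 7. The code [8³]

The three words give three nets of quadrics N₁, N₂, N₃ and three forms q_k ∈ S²N_k of rank 3. Each q_k evaluates to the same quartic F. We will encode X by the pencil spanned by the differences q_i − q_j.

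### 7.1. Reduction to pencils of symmetric matrices

Let R(x) = (R_{ij}) be the matrix of v ↦ x v x̄ on imaginary quaternions. Its nine entries form a basis of the space N of harmonic quadrics in x₀, …, x₃. It satisfies RRᵗ = RᵗR = |x|⁴·Id. The stabilizer of N in PGL₄ is (SO₃ × SO₃) ⋊ S₂.

For (B,B′) ∈ ℋ₂ ⊕ ℋ₂, consider the quadratic form in nine independent variables

$$\beta_{B,B'}=\mathrm{tr}(R^tBR)-\mathrm{tr}(RB'R^t).$$

It vanishes when we substitute R = R(x). Its associated symmetric operator is R ↦ BR − RB′.

These forms make up the whole kernel of the evaluation map from S²N to quartics. Indeed, S²N has five nonisomorphic irreducible summands, of dimensions 25, 9, 5, 5, 1. Those of dimensions 25, 9 and 1 are not in the kernel. They contain, respectively, the square of a highest weight vector, the cofactors of R, and tr RᵗR.

**Lemma 4.** *For general X in the component, coordinates can be chosen so that N₁ ⊕ N₂ ⊕ N₃ = N. Write q_i − q_j = β_{B,B′}. Then B and B′ have simple spectra, and tr B² is a nondegenerate quadratic form on the pencil spanned by the q_i − q_j.*

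*Proof.* The conditions are open, so one example suffices. We use a desmic quartic. Take indices modulo 3 and general λ_i with Σλ_i = 0, and put μ_i = λ_{i+1} − λ_{i+2}. Define

$$N_k=\langle R_{ij}:j-i=k\rangle,\qquad q_k=\sum_{j-i=k}\mu_{-i-j}R_{ij}^2.$$

Then

$$q_{k+1}-q_{k+2}=\sum_{i,j}(\lambda_{i-k}-\lambda_{j+k})R_{ij}^2.$$

These are forms β_{B,B′} with B and B′ diagonal and with simple spectra. The matrices B span the traceless diagonal matrices, on which tr B² is nondegenerate. In particular the three q_k evaluate to the same quartic

$$F=\sum\mu_iR_{ii}(x)^2=4\sum\mu_i(x_0^2x_i^2+x_j^2x_k^2).$$

This surface is the inverse image, under squaring the coordinates, of a rank 3 quadric cone with vertex (1,1,1,1). The cone passes through the four coordinate points. It is transverse to the coordinate planes and lines. So the surface has exactly twelve nodes: eight over the vertex and four at the coordinate points.

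The three nets give three words of weight 8, so the code is [8³] or [6⁴,8³]. In the second case all twelve nodes would lie on a quadric, by §5.4. This is impossible because the nets are independent. ∎

For general X, each q_i − q_j has rank 6. So the operator R ↦ BR − RB′ has a three-dimensional kernel. Since the spectra of B and B′ are simple, they coincide. Therefore tr B² = tr B′² at three points of the pencil, and hence on the whole pencil.

The pencil determines X. Its singular members are the three forms q_i − q_j, and these recover the N_k and, up to a common scalar, the q_k.

Put

$$\mathrm{St}=\{(A,B)\in\mathcal H_2^2:\ \mathrm{tr}A^2=\mathrm{tr}B^2=0,\ \mathrm{tr}AB=3\}.$$

This Stiefel variety is irreducible of dimension 7. It carries the action of O₂ generated by (A,B) ↦ (tA, t⁻¹B) and A ↔ B.

Consider the pencils in ℋ₂ ⊕ ℋ₂ on which the two trace forms agree and are nondegenerate. Choosing a hyperbolic basis identifies them with (St × St)/O₂, which is irreducible of dimension 13.

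The quartics in our component with N₁ ⊕ N₂ ⊕ N₃ = N also form a family of dimension 22 − 9 = 13. So the generically injective map from quartics to pencils is birational. Consequently

$$M_{12}[8^3]\sim(Y\times Y)/(O_2\times S_2),\qquad Y=\mathrm{St}/\mathrm{SO}_3. \tag{1}$$

### 7.2. Linearizing Y

**Lemma 5.** *The fourfold Y is O₂-equivariantly birational to the representation C² ⊕ 1 ⊕ det.*

*Proof.* Define

$$3\alpha=\mathrm{tr}A^3,\quad 3\beta=\mathrm{tr}A^2B,\quad 3\gamma=\mathrm{tr}AB^2,\quad 3\delta=\mathrm{tr}B^3,\quad \xi=1-\tfrac13\mathrm{tr}A^2B^2.$$

Their G_m-weights are 3, 1, −1, −3, 0.

After scaling and conjugating, a general A is diag(1,ω,ω²), where ω is a primitive cube root of unity. The diagonal part of B is then A⁻¹ + βA. For i = 0, 1, 2, let y_i be the off-diagonal entry of B outside row and column i. Write

$$y_i^2=d_0+d_1\omega^i+d_2\omega^{2i}.$$

Computing traces and det B = δ gives

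$$d_0=-\beta,\qquad d_1=\xi,\qquad d_2=\beta^2-\gamma,\qquad 2y_0y_1y_2=\delta-3\beta\gamma+2\beta^3+3\xi-1.$$

These quantities determine B up to the stabilizer of A. So α, β, γ, δ, ξ generate C(Y).

Substitute them into the identity (y₀y₁y₂)² = d₀³ + d₁³ + d₂³ − 3d₀d₁d₂, and restore α by homogeneity. The result is

$$(\alpha\delta-\beta\gamma+3\xi-1)^2=4\big[\xi^3+(\alpha\gamma-\beta^2)(\beta\delta-\gamma^2)-\beta\gamma\big]. \tag{2}$$

In particular ξ is algebraic over C(α,β,γ,δ), so α, β, γ, δ are algebraically independent. Put

$$b=\frac{\alpha\gamma-\beta^2}{\beta},\qquad c=\frac{\beta\delta-\gamma^2}{\gamma},\qquad r=1-bc,\qquad u=b\gamma+c\beta,\qquad v=b\gamma-c\beta.$$

Then C(α,β,γ,δ) = C(b,c,u,v), and αδ − βγ = bc + u. Equation (2) becomes

$$(u+3\xi-r)^2=4\xi^3-4r\beta\gamma.$$

Multiply by 1 − r, and use the identities

$$u^2-v^2=4(1-r)\beta\gamma,\qquad 4\xi^3-r(3\xi-r)^2=(\xi-r)^2(4\xi-r).$$

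We obtain

$$\big(u+(1-r)(3\xi-r)\big)^2-rv^2=(1-r)(\xi-r)^2(4\xi-r).$$

The algebraic independence of b, c, u, v shows that ξ ≠ r. So we may set

$$U=\frac{u+(1-r)(3\xi-r)}{\xi-r},\qquad V=\frac{v}{\xi-r}.$$

Then U² − rV² = (1−r)(4ξ−r), which is linear in ξ. Thus b, c, U, V determine ξ, and then u and v. They therefore generate C(Y).

Their G_m-weights are 1, −1, 0, 0. The exchange A ↔ B swaps b and c, fixes U, and negates V. ∎

By (1) and Lemma 5, M₁₂[8³] is birational to a linear quotient by O₂ × S₂. This group has the diagonalizable subgroup G_m × S₂ of index 2, so the quotient is rational by (R4).

Together with the known cases k = 15 and 16, this proves all the rationality assertions of the Theorem.

## 8. The two remaining components

**M₈[0] is unirational.** Let (E,o) be an elliptic curve with a point η of order 2. Embed E in P³ by |4o| as the intersection of two quadrics Q₁, Q₂, and take a general D ∈ |7o + η|. Then 2D is cut out by a quartic, while every quadric through D contains E.

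The quartics whose restriction to E vanishes on 2D form a vector space of dimension 20. Being singular at the points of D imposes at most 16 further conditions, so there are at least four independent solutions.

A solution containing E has the form A₁Q₁ + A₂Q₂, with quadrics A_i vanishing on D. It therefore lies in ⟨Q₁², Q₁Q₂, Q₂²⟩. Hence the solution space has dimension exactly 4, and it contains a quartic F cutting out 2D.

By Bertini, its general member is singular only at the points of D. These points are nodes, as one sees from Q₁Q₂ + εF for small ε ≠ 0. The code is zero because D imposes independent conditions on quadrics.

The surface determines E and D, so the family has dimension 16 + 7 + 3 = 26 and is dense in the component. Modulo PGL₄, it is dominated by a tower of projective bundles over the Legendre line, which is rational.

**M₁₀[0] is unirational.** Project a very general X from a node, and write F = w²q + 2wc + f. Since X contains no line, q, c, f have no common zero. The branch sextic B = {c² − qf = 0} therefore has exactly nine nodes.

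The sextic is irreducible, because the ramification curve over a proper component would give a nonzero word. So its normalization C has genus one. The pair (B,q) determines X up to projective equivalence: B determines c modulo q up to sign, and then determines f.

Identify the plane with Sym²P¹ so that q is the diagonal conic. At the zeros of q on C we have q = c²/f with f ≠ 0. Hence P¹ × P¹ → Sym²P¹ induces an étale double cover C̃ → C. The first projection gives a map φ : C̃ → P¹ of total degree 6, which determines B.

There are three possibilities for these data.

- C̃ is connected. We need an elliptic curve with a point of order 2, and a map of degree 6. After a translation we may assume φ\*O(1) = O(6o).
- C̃ is disconnected. We need two maps C → P¹ of degrees (3,3) or (2,4). After a translation, their line bundles are O(d₁o) and O((d₂−1)o + p) for some p ∈ C.

Using the Legendre family, each of the three possibilities is parametrized by an irreducible rational variety of dimension 12. The group PGL₂ acts on it with three-dimensional orbits and does not change X.

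Since M₁₀[0] has dimension 9, the parameters arising from it are dense in one of these three varieties. That variety dominates M₁₀[0]. This completes the proof of the Theorem. ∎
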